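\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}

\setlist[enumerate,1]{leftmargin=.4in,label=(\roman*)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\ot}{\otimes}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\cR}{\check{R}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\bi}{\bar\imath}
\newcommand{\bj}{\bar\jmath}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}\par\nopagebreak}

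\begin{document}

\title[The $U_q(\widehat{\mathfrak{sl}}_N)$ reflection equations]{A short classification of the solutions of the $U_q(\widehat{\mathfrak{sl}}_N)$ reflection equations}
\date{Claude. Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Regelskis--Vlaar classification of the invertible solutions of the untwisted and twisted reflection equations of type ${\rm A}^{(1)}_{N-1}$.
In the untwisted case the proof also shows that the published list must be enlarged by two kinds of triangular solutions.
\end{abstract}

\maketitle

\setlength{\parskip}{1ex}

\section{Introduction}

Factorized scattering of particles with state space $V$ is governed by an $\End(V^{\ot2})$-valued solution $R$ of the Yang--Baxter equation.
To add a boundary one needs an $\End(V)$-valued solution of the \emph{untwisted} or the \emph{twisted reflection equation} (see \cite{Ch,Sk}),
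\begin{gather}
R_{21}(\tfrac uv)\,K_1(u)\,R(uv)\,K_2(v)=K_2(v)\,R_{21}(uv)\,K_1(u)\,R(\tfrac uv), \label{RE}\\
R(\tfrac uv)\,\tK_1(u)\,R^{\tr_1}(\tfrac1{uv})\,\tK_2(v)=\tK_2(v)\,R^{\tr_1}(\tfrac1{uv})\,\tK_1(u)\,R(\tfrac uv). \label{tRE}
\end{gather}
Subscripts label tensor factors and $\tr_1$ transposes the first factor.
We take $V=\C^N$ with $N\ge3$ and the Bazhanov--Jimbo $R$-matrix of type ${\rm A}^{(1)}_{N-1}$ \cite{Ba,Ji}.

Families of solutions of \eqref{RE} were found in \cite{AbRi,MLS,RV1}, and solutions of \eqref{tRE} in \cite{Gan,MRS,RV1}.
The classification of all invertible rational solutions up to equivalence is due to Regelskis and Vlaar \cite[Thms.~3.6 and 3.12]{RV2}, and we are not aware of another proof.
The equations without spectral parameter were solved by Mudrov \cite{Mu} in the untwisted case and, recently, by Algethami and Mudrov \cite{AM} in the twisted case.

We prove both classification theorems, as Theorems \ref{T:K} and \ref{T:tK} below.
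The twisted list is exactly that of \cite{RV2}.
The untwisted theorem needs a correction, because the published list is incomplete.
For example,
\begin{equation}\label{examples}
\begin{pmatrix}1&0&0\\0&1&u-u^{-1}\\0&0&1\end{pmatrix}
\qquad\text{and}\qquad
I+\frac{u-u^{-1}}{\al-u}\begin{pmatrix}0&0&1&0\\0&0&0&0\\0&0&1&0\\0&1&0&1\end{pmatrix}
\end{equation}
solve \eqref{RE} but are not equivalent to any matrix on it (Remark \ref{R:missing}).
Theorem \ref{T:K} retains every published solution, with the same normalizations, and adds the missing ones.

The proof in \cite{RV2} enumerates the possible configurations of nonzero entries and solves quadratic functional equations for each of them.
It also relies on computing the equivalence classes explicitly, on identities for constant solutions, and on \cite{Gan,MRS} for existence.
These are replaced here by two arguments.

For \eqref{RE}, we apply the cyclic symmetry of $R$ at the start, and a degree argument shows that it makes the whole off-diagonal part of $K$ constant.
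The functional equations for the diagonal are then \emph{linear}.
What remains is controlled by one number $\ka$: the solution is triangular if $\ka=0$ and symmetric otherwise.
The steps are reversible, so existence needs no separate proof.

For \eqref{tRE}, one component of the equation shows that $\tK$ is diagonal, has no zero entries, or is supported on a perfect matching.
Three of the four solutions are entrywise products of one fixed matrix with a constant symmetric matrix, and a single identity proves that all three are solutions.

Several ingredients come from earlier work.
From \cite{RV2} we take the notion of equivalence, the comparison of entries by separation of variables, and the substitution $u=-qv$.
Writing the braided $R$-matrix as the flip plus a diagonal matrix, and the notion of admissibility, follow the constant case \cite{Mu}.
Relations \eqref{quad} and \eqref{rule} have counterparts for constant lower triangular matrices in \cite{AM}.
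No result of these papers is assumed.

Section \ref{sec:2} puts $R$ in a convenient form and finds its symmetries.
Section \ref{sec:3} contains the two theorems and their proofs.

\section{The $R$-matrix and its symmetries}\label{sec:2}

\subsection{Notation and preliminaries}

Fix $N\ge3$ and $q\in\C^\times$ with $q^4\ne1$, and put $\om=q-q^{-1}$.
(In \cite{RV2} all roots of unity are excluded.)
Indices run from $1$ to $N$, the $E_{ij}$ are matrix units, $P$ is the flip of $\C^N\ot\C^N$, and $X_{ij,kl}$ is the coefficient of $E_{ik}\ot E_{jl}$ in $X$.
We write $\Rat=\C(u)$ and denote by $\Rat(\C^N)^\times$ the group of invertible $N\times N$ matrices over $\Rat$.
``Proportional'' always means proportional over $\C$.

The Bazhanov--Jimbo $R$-matrix is
\[
R(u)=\frac{R_q-u\,PR_{q^{-1}}P}{q-q^{-1}u},\qquad
R_q=\sum_{i,j}q^{\delta_{ij}}E_{ii}\ot E_{jj}+(q-q^{-1})\sum_{i<j}E_{ij}\ot E_{ji}.
\]
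Set
\begin{equation}\label{theta}
\theta_{ij}=\begin{cases}0&i<j,\\ \frac q{1+q}&i=j,\\ 1&i>j,\end{cases}
\qquad
\begin{aligned}
s_{ij}(x,y)&=(1-\theta_{ij})\,x+\theta_{ij}\,y,\\
d_{ij}(\tfrac xy)&=\om\,\frac{s_{ij}(x,y)}{y-x}=\om\Big(\theta_{ij}+\frac{x}{y-x}\Big).
\end{aligned}
\end{equation}
Then $1+d_{ii}(u)=(q-q^{-1}u)/(1-u)$, and the definition of $R$ becomes
\begin{equation}\label{PD}
\cR(u):=\frac{q-q^{-1}u}{1-u}\,PR(u)=P+\sum_{i,j}d_{ij}(u)\,E_{ii}\ot E_{jj}.
\end{equation}
This matrix is symmetric, and $\cR(u)\cR(u^{-1})$ is the scalar $1-\om^2u/(1-u)^2$.

\begin{lemma}\label{L:two}
Two nonzero functions $f,g\in\Rat$ satisfy
\[
s_{ij}(u,v)\,f(u)\,g(v)=s_{kl}(u,v)\,f(v)\,g(u)
\]
if and only if $\delta_{ij}=\delta_{kl}$ and $f/g\in\C^\times u^{\theta_{ij}-\theta_{kl}}$.
\end{lemma}

\begin{proof}
The function $s_{ij}(u,v)$ vanishes on the line $u=-qv$ exactly when $i=j$, so $\delta_{ij}=\delta_{kl}$ is necessary.
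In that case $s_{kl}(u,v)/s_{ij}(u,v)=(u/v)^{\theta_{ij}-\theta_{kl}}$ and the variables separate.
\end{proof}

\subsection{Symmetries}

A \emph{symmetry} is a matrix $Z\in\Rat(\C^N)^\times$ such that $Z(u)\ot Z(v)$ commutes with $R(u/v)$.
Lemma \ref{L:two} gives a quick proof of \cite[Lemma~2.2]{RV2}.

\begin{lemma}\label{L:Z}
The symmetries form a group, generated by the nonzero scalar functions, the constant invertible diagonal matrices and $Z^\rho(u)=\sum_{i<N}E_{i,i+1}+uE_{N1}$.
\end{lemma}

\begin{proof}
By \eqref{PD} the condition on $Z$ is $s_{ij}(u,v)Z_{ik}(u)Z_{jl}(v)=s_{kl}(u,v)Z_{ik}(v)Z_{jl}(u)$.
It says that any two nonzero entries $Z_{ik}$, $Z_{jl}$ satisfy $\delta_{ij}=\delta_{kl}$ and $Z_{ik}/Z_{jl}\in\C^\times u^{\theta_{ij}-\theta_{kl}}$.
This holds for the listed matrices.
Conversely, it forces $Z$ to have one nonzero entry in each row and column.
Multiply by a power of $Z^\rho$ to get $Z_{11}\ne0$.
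All nonzero entries are then proportional to $Z_{11}$, so $\theta_{ij}=\theta_{kl}$ for any two of them.
The underlying permutation is therefore increasing, and $Z$ is diagonal.
\end{proof}

\section{Solutions of the two reflection equations}\label{sec:3}

\subsection{Equivalence and rotation}

By \eqref{PD}, equation \eqref{RE} says that
\begin{equation}\label{Delta}
\Delta(u,v):=\cR(\tfrac uv)\,K_2(u)\,\cR(uv)\,K_2(v)-K_2(v)\,\cR(uv)\,K_2(u)\,\cR(\tfrac uv)=0.
\end{equation}
The following transformations are those of \cite[Lemma~3.3]{RV2}; the third goes back to \cite{Sk}.

\begin{lemma}\label{L:equiv}
If $K$ solves \eqref{RE} or \eqref{tRE}, then the same equation is solved by
\begin{enumerate}
\item $K(-u)$;
\item $g(u)K(u)$, for nonzero $g\in\Rat$;
\item $Y(u)K(u)Z(u)$, where $Z$ is a symmetry, $Y(u)=Z(u^{-1})^{-1}$ for \eqref{RE} and $Y(u)=Z(u^{-1})^\tr$ for \eqref{tRE};
\item $K(u)^\tr$, in the case of \eqref{RE}.
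\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are clear, and (iv) follows by transposing \eqref{Delta}.
In (iii), $Y_1(u)Y_2(v)$ commutes with the leftmost $R$-matrix of the equation.
For \eqref{tRE} this uses Lemma \ref{L:Z} and $Z^\rho(u^{-1})^\tr=Z^\rho(u)^{-1}$, which show that $Y$ is a symmetry.
Let $R'$ be $R(uv)$ or $R^{\tr_1}(\frac1{uv})$, respectively; in the second case $R'_{21}=R'$.
The symmetry condition for $Z$, respectively the partial transpose of that for $Y$, gives
\[
Z_1(u)R'\,Y_2(v)=Y_2(v)R'Z_1(u),\qquad Z_2(v)R'_{21}Y_1(u)=Y_1(u)R'_{21}Z_2(v).
\]
Hence (iii) multiplies both sides of the equation by $Y_1(u)Y_2(v)$ on the left and by $Z_1(u)Z_2(v)$ on the right.
\end{proof}

\begin{defn}
Matrices are \emph{equivalent} if a sequence of these transformations takes one to the other.
(The additional parameter $\eta$ of \cite{RV2} is absorbed by using the symmetry $Z(\eta u)$.)
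We call (iii) a \emph{rescaling} if $Z$ is constant and diagonal, and a \emph{rotation} if $Z=(Z^\rho)^{-1}$.
\end{defn}

A rotation moves the first row and column to the last place.
It divides that column by $u$, and it divides that row by $u$ for \eqref{RE} and multiplies it by $u$ for \eqref{tRE}.

Place the indices in order on a circle.
A \emph{chord} of a matrix $K$ is a pair $\{i,j\}$, $i\ne j$, such that $K_{ij}$ or $K_{ji}$ is nonzero.
It is \emph{double} if both are nonzero and \emph{single} otherwise.
Its smaller element is its \emph{left end} and the other is its \emph{right end}.
Two disjoint pairs \emph{cross} if exactly one element of the first lies between the elements of the second.

\subsection{The untwisted equation}

\begin{defn}
A constant matrix $M$ with zero diagonal is \emph{admissible} if its chords are disjoint and its nonzero entries move to the left as one goes down the rows, that is,
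\begin{equation}\label{adm}
M_{jk}M_{il}\ne0\quad\Longrightarrow\quad\theta_{ij}=\theta_{kl}.
\end{equation}
We write $\si$ for the involution whose $2$-cycles are the chords.
Let $\mathcal M_m$ be the set of admissible matrices with entries in $\{0,1\}$ whose chords are all single and join $\{1,\dots,m\}$ to $\{m+1,\dots,N\}$.
\end{defn}

\begin{thrm}\label{T:K}
A matrix $K\in\Rat(\C^N)^\times$ solves \eqref{RE} if and only if it is equivalent to
\begin{equation}\label{KS}
I+\frac{u-u^{-1}}{\la^{-1}\mu^{-1}+u^{-1}}\Bigg(\sum_{i\le\ell}E_{ii}+\sum_{\ell<i\le r}\frac{\la E_{ii}+\la^{-1}E_{\si(i)\si(i)}-E_{i\si(i)}-E_{\si(i)i}}{\la-\mu u}\Bigg)
\end{equation}
with $0\le\ell<r\le\frac12(N+\ell)$, $\si(i)=N+\ell+1-i$ and $\la,\mu\in\C^\times$, or to
\begin{equation}\label{KT}
I+\frac{u-u^{-1}}{\al-\beta u}\Big(\beta\sum_{i>m}E_{ii}+M\Big)
\end{equation}
with $1\le m\le N$, $M\in\mathcal M_m$ and $(\al,\beta)\in\C^2\setminus\{0\}$.
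One may also require all of the following:
\begin{enumerate}
\item $m\ge N/2$, and if $m=N/2$ then $\si$ is a prescribed member of the set $\{\si,\tilde\rho\si\tilde\rho\}$, where $\tilde\rho(i)=i+N/2 \bmod N$;
\item $\beta=1$ or $(\al,\beta)=(1,0)$;
\item the arguments of $\la$, $\mu$, and of $\al$ if it is nonzero, lie in $[0,\pi)$;
\item if $M\ne0$, then $M_{j\si(j)}=1$ for the least $j$ with $\si(j)\ne j$.
\end{enumerate}
\end{thrm}

\begin{rmk}[\textit{The missing solutions}]\label{R:missing}
The list in \cite[Thm.~3.6]{RV2} consists of \eqref{KS} and of those matrices \eqref{KT} in which $\beta=1$ and no two chords cross, normalized by (i)--(iv).
Both matrices in \eqref{examples} have the form \eqref{KT}, but neither is equivalent to a member of that list.

Indeed, by Lemma \ref{L:Z} an equivalence only turns the chords around the circle, keeping them single or double.
The second matrix has crossing chords, which settles that case.
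A matrix equivalent to the first has one chord, which is single.
This chord is $\{2,3\}$, $\{1,2\}$ or $\{1,3\}$, and the diagonal is a multiple of $(1,1,1)$, $(1,1,u^{-2})$ or $(1,u^{-2},u^{-2})$, respectively.
But for $N=3$ a listed matrix with a single chord has $3$ on its chord and $K_{11}=K_{22}\ne K_{33}$.

The omissions have simple causes.
The exclusion of crossings in \cite{RV2} uses both entries of each chord, so it does not apply to single chords; such crossings do occur in the constant classification \cite{Mu}.
And the reduction to $m\ge N/2$ inverts $\al/\beta$, which may be zero.
\end{rmk}

In this subsection $A=K(u)$, $B=K(v)$, $d_{ij}=d_{ij}(u/v)$ and $d'_{ij}=d_{ij}(uv)$.
The next lemma discards the most complicated components of \eqref{Delta}.

\begin{lemma}\label{L:comp}
Put $\Omega_{ij}=A_{ij}B_{ji}-B_{ij}A_{ji}$. Equation \eqref{RE} is equivalent to the system
\begin{gather}
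d_{ij}A_{jk}B_{il}-d_{kl}B_{jk}A_{il}+\delta_{jk}\sum_\nu d'_{j\nu}A_{i\nu}B_{\nu l}-\delta_{il}\sum_\nu d'_{i\nu}B_{j\nu}A_{\nu k}=0\quad(i\ne k),\label{U}\\
d_{ij}\Omega_{ji}+(\delta_{ij}+d_{ij})\sum_\nu d'_{i\nu}\Omega_{j\nu}=0.\label{D}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{PD} we have $(A_2\cR(uv)B_2)_{ij,kl}=A_{jk}B_{il}+\delta_{ik}\sum_\nu d'_{i\nu}A_{j\nu}B_{\nu l}$.
It follows that the left sides of \eqref{U} and \eqref{D} are $\Delta_{ij,kl}$ and $\Delta_{ij,ij}$.
Suppose that they vanish.
Since $\cR(\frac uv)\cR(\frac vu)$ is scalar, $\cR(\frac vu)\Delta(u,v)=-\Delta(v,u)\cR(\frac uv)$.
For $i\ne k$ the $(ij,kl)$ entry of this identity reads $\Delta(u,v)_{ji,kl}=-\Delta(v,u)_{ij,lk}$.
Taking $k=j$ gives $\Delta_{ji,jl}=0$ for $i\notin\{j,l\}$, and taking $l=i$ gives $\Delta_{ij,ik}=0$ for $k\notin\{i,j\}$.
This covers all remaining entries of $\Delta$.
\end{proof}

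\begin{proof}[Proof of Theorem \ref{T:K}]
Step 1 brings any solution to a special form.
Steps 2--5 give necessary and sufficient conditions for a matrix of that form to be a solution, so they prove both directions at once.

\step{Step 1: Every solution is equivalent to $M+\sum_ix_i(u)E_{ii}$ with $M$ admissible.}

Let $K_{jk}$ and $K_{il}$ be nonzero off-diagonal entries with $i\ne k$.
Only the first two terms of \eqref{U} are present, so Lemma \ref{L:two} gives
\begin{equation}\label{ratio}
\delta_{ij}=\delta_{kl},\qquad K_{jk}/K_{il}\in\C^\times u^{\theta_{ij}-\theta_{kl}}.
\end{equation}
Thus each row and each column has at most one nonzero off-diagonal entry.
If $K_{ij}K_{jl}\ne0$ with $i,j,l$ distinct, then $K_{il}=0$, and \eqref{U} with $k=j$ becomes $d'_{jj}A_{ij}B_{jl}=0$, which is false.
Hence the chords are disjoint.
For a chord $\{i,j\}$, equation \eqref{D} reads $d_{ij}(1+d'_{ii})\Omega_{ji}=0$, so the two entries of a double chord are proportional.

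After division by a scalar function, the entries on each chord are therefore constant multiples of one power of $u$.
Call its exponent the degree of the chord.
A rotation lowers by one the degree of the chord through $1$, if there is one, and preserves the other degrees.
By \eqref{ratio}, the degrees differ by at most one after any number of rotations.
Rotate until the largest degree first drops, say from $n$ to $n-1$.
The last rotation changed only one degree, which was $n$, and all the others were at least $n-1$.
So all degrees now equal $n-1$.
Dividing by $u^{n-1}$ makes the off-diagonal part constant.
Finally, \eqref{ratio} gives \eqref{adm}, which is trivial for $i=k$ because then $l=j$.

\step{Step 2: The equations for a matrix of this form.}

Equation \eqref{D} holds because $\Omega=0$, and \eqref{U} with $j\ne k$, $i\ne l$ holds by \eqref{adm}.
For $j=k$, $i\ne l$, equation \eqref{U} is $M_{il}$ times the linear equation
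\begin{equation}\label{L}
d_{ij}x_j(u)-d_{jl}x_j(v)+d'_{ji}x_i(u)+d'_{jl}x_l(v)=0\qquad(j\ne i).
\end{equation}
For $j\ne k$, $i=l$, it is $-M_{jk}$ times \eqref{L} with $(k,i,j)$ in place of $(i,j,l)$.
So these cases amount to \eqref{L} for both orderings $(i,l)$ of every chord.

In the last case, $j=k$ and $i=l$, the equation is antisymmetric in $i$ and $j$, so let $i<j$.
Put
\[
p_i=M_{i\si(i)}M_{\si(i)i},\qquad f=x_j-x_i,\qquad g=u^{-1}x_i-ux_j.
\]
After multiplication by $(1-uv)/\om$, equation \eqref{U} becomes
\begin{equation}\label{Q}
uv\,\frac{f(u)g(v)-f(v)g(u)}{v-u}+s_{j\si(i)}(uv,1)\,p_i-s_{i\si(j)}(uv,1)\,p_j=0.
\end{equation}

\step{Step 3: If $M=0$, the solutions are, up to equivalence, the diagonal matrices \eqref{KT}.}

Here \eqref{Q} says that $\al f+\beta g=0$ for some $(\al,\beta)\ne0$ depending on $i<j$, that is,
\[
\frac{x_j}{x_i}=\frac{\al-\beta u^{-1}}{\al-\beta u}=1+\beta\,\frac{u-u^{-1}}{\al-\beta u}.
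\]
The diagonal matrices \eqref{KT} have this property.
Conversely, such a ratio equals $1$, has a simple pole at $0$, or equals $u^{-2}$.
Grouping the $x_j/x_1$ by their pole order at $0$ gives
\[
K=x_1\,\diag(1,\dots,1,h,\dots,h,u^{-2},\dots,u^{-2}),
\]
where $h$ is such a ratio and the last two groups may be empty.
Inverse rotations move the last group to the front and turn its entries into $1$.
This gives \eqref{KT}.

From now on $M\ne0$.
Moving a fixed point of $\si$ from the last place to the first keeps $M$ admissible, so we may assume that $N$ is a right end.
By \eqref{adm}, every left end precedes every right end.
Let $\ell+1$ and $r$ be the first and last left ends, and let $r'$ be the first right end.

\step{Step 4: The equations \eqref{L} hold if and only if, for some constants $a$, $b$, $\ga_j$,}
\begin{equation}\label{xy}
x_j=c+y_j,\qquad c=\frac{au^2+bu}{1-u^2},\qquad
y_j=\begin{cases}\ga_ju&j\le\ell,\\ \ga_j&j>\ell,\end{cases}
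\end{equation}
{\it where $\ga_j=0$ for $\ell<j\le r$ and $\ga_j=a$ for $j\ge r'$.}

Consider one chord, with ends $i_0<i_1$.
By \eqref{theta}, for $j\ne i$,
\begin{equation}\label{dd}
d_{ij}+d'_{ji}=\frac{\om\,v\,(1-u^2)}{(v-u)(1-uv)},\qquad
d'_{jl}-d_{jl}=-\frac{\om\,u\,(1-v^2)}{(v-u)(1-uv)}.
\end{equation}
For $i=i_0$ and $j=l=i_1$, equation \eqref{L} becomes
\[
(1-v^2)\,x_{i_1}(v)=\big(x_{i_1}(u)-x_{i_0}(u)\big)+v\,\big(u^{-1}x_{i_0}(u)-u\,x_{i_1}(u)\big).
\]
The two brackets on the right must be constants, say $a$ and $b$, and then $x_{i_0}=c$ and $x_{i_1}=c+a$.
Put $y_j=x_j-c$.
By \eqref{dd}, the terms of \eqref{L} containing $c$ add up to $-\om a\,uv/(1-uv)$.
So for either ordering $(i,l)$ of the chord, \eqref{L} reads
\[
s_{ij}(u,v)\,y_j(u)-s_{jl}(u,v)\,y_j(v)=a\,\theta_{ji_1}(u-v).
\]
This is true for $j=l$. For the other $j$ it says
\begin{equation}\label{three}
y_j\in\C u\quad(j<i_0),\qquad y_j\in\C\quad(i_0<j<i_1),\qquad y_j\in a+\C u^{-1}\quad(j>i_1).
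\end{equation}
In particular, the diagonal entries at two left ends differ by an element of $\C\cap\C u=0$.
Hence all chords give the same $c$, and so the same $a$ and $b$.
Imposing \eqref{three} for all chords together gives the claim.

\step{Step 5: The equations \eqref{Q} leave exactly \eqref{KS} and \eqref{KT}, up to equivalence.}

Put $\ka_j=\ga_j(\ga_j+b)$ for $j\le\ell$ and $\ka_j=\ga_j(\ga_j-a)+p_j$ for $j>\ell$.
By \eqref{xy} we have $f=y_j-y_i$ and $g=au+b+u^{-1}y_i-uy_j$.
For $i<j\le\ell$, equation \eqref{Q} says that $(\ga_j-\ga_i)u$ and $b+\ga_i+au-\ga_ju^2$ are linearly dependent, that is,
\begin{equation}\label{Q1}
\ga_i=\ga_j\quad\text{or}\quad(\ga_i,\ga_j)=(-b,0)\qquad(i<j\le\ell).
\end{equation}
For $i\le\ell<j$ its left side is $uv(\ka_i-\ka_j)$.
For $\ell<i<j$ its first term is $(\ga_j-\ga_i)(uv(a-\ga_j)-\ga_i)$, so the equation is affine in $uv$.
At $uv=1$ it gives $\ka_i=\ka_j$, and at $uv=0$ it gives
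\begin{equation}\label{Q2}
\ga_i(\ga_i-\ga_j)=\theta_{i\si(j)}\,p_j-\theta_{j\si(i)}\,p_i\qquad(\ell<i<j).
\end{equation}
Thus $K$ is a solution if and only if all $\ka_j$ have a common value $\ka$ and \eqref{Q1}, \eqref{Q2} hold.
Note that $\ka_j=p_j$ for $j\in(\ell,r]\cup[r',N]$.

\emph{The case $\ka=0$.}
The conditions say precisely that all chords are single and
\[
(y_1,\dots,y_N)=(-bu,\dots,-bu,\;0,\dots,0,\;a,\dots,a),
\]
with the left ends in the second group and the right ends in the third.
Since $c-bu=u^2(c+a)$, rotating the first group to the end gives $cI+a\sum_{i>m}E_{ii}+M'$, where $M'\in\mathcal M_m$ after a rescaling.
As $M'$ is nilpotent, this matrix is invertible exactly when $c\ne0$.
Dividing by $c$ gives \eqref{KT} with $(\al,\beta)=(-b,a)$.
Every non-diagonal matrix \eqref{KT} arises in this way, the first group coming from the indices after its last right end.

\emph{The case $\ka\ne0$.}
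Every index in $(\ell,r]\cup[r',N]$ is now an end of a double chord.
By \eqref{adm}, $\si$ reverses the order of these indices, so it acts on them by $j\mapsto N+\ell+1-j$.
The remaining $\ga_j$ are nonzero, so \eqref{Q1} and \eqref{Q2} make $\ga_j$ constant on $[1,\ell]$ and on $(r,r')$.
The other instances of \eqref{Q2} then hold automatically.
Indeed, both sides vanish if $i$ is an end, and for $r<i<r'\le j$ the equation is $\ka_i=\ka_j$.

Multiply $K$ by a constant so that $\ka=1$, and rescale the nonzero entries of $M$ to $-1$.
Write $-\mu$ and $-\la$ for the values of $\ga_j$ on $[1,\ell]$ and on $(r,r')$.
The only conditions left are $b=\mu-\mu^{-1}$ and $a=\la^{-1}-\la$.
If one of the two intervals is empty, choose its parameter to satisfy the corresponding equation.
Dividing by
\[
c-\la=\frac{(\la^{-1}\mu^{-1}+u^{-1})(\la-\mu u)}{u-u^{-1}}
\]
gives \eqref{KS}, with arbitrary $\la,\mu\in\C^\times$.

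\step{Step 6: The normalizations.}

Up to a scalar, $m$ rotations of \eqref{KT} exchange the two off-diagonal blocks of $M$ and replace $(m,\al,\beta)$ by $(N-m,-\beta,-\al)$.
This achieves (i), and a rescaling achieves (ii).
The substitution $u\mapsto-u$ changes the sign of $\mu$, and that of $\al$ when $\beta=1$.
Changing the signs of both $\la$ and $\mu$ is a rescaling.
This achieves (iii), and transposition achieves (iv).
\end{proof}

\subsection{The twisted equation}

\begin{thrm}\label{T:tK}
A matrix $\tK\in\Rat(\C^N)^\times$ solves \eqref{tRE} if and only if it is equivalent to one of
\begin{gather}
\sum_{i,j}s_{ij}(1,u)\,E_{ij},\label{S1}\\
I,\label{S2}\\
\sum_{i\le N/2}\big(E_{2i,2i-1}-q\,E_{2i-1,2i}\big),\label{S3}\\
\sum_{i\le N/2}\big(E_{i,i+N/2}+u\,E_{i+N/2,i}\big),\label{S4}
\end{gather}
where \eqref{S3} and \eqref{S4} require $N$ to be even.
\end{thrm}

\begin{rmk}[\textit{The charge-conjugated form}]
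Put $\bi=N+1-i$, $C=\sum_i(-q)^iE_{\bi i}$ and $\tq=(-q)^{N/2}$.
In \cite[Thm.~3.12]{RV2}, equation \eqref{tRE} is rewritten for the unknown $K(u)=C^{-1}\tK(u/\tq)$.
If we first rescale $\tK$ by $\sum_i(-q)^{i/2}E_{\bi\bi}$, this gives $K_{i\bj}(u)=(-q)^{(j-i)/2}\tK_{\bi\bj}(u/\tq)$.
Up to scalars, \eqref{S1}--\eqref{S4} become
\begin{gather*}
\sum_iE_{i\bi}+\frac{1+q}{\tq+qu}\sum_{i<j}\Big((-q)^{\frac{j-i}2}uE_{i\bj}+(-q)^{\frac{i-j}2}\tq E_{j\bi}\Big),\qquad \sum_iE_{i\bi},\\
\sum_{i\le N/2}\big(E_{2i-1,\overline{2i}}+E_{2i,\overline{2i}+1}\big),\qquad
\sum_{i\le N/2}\big(uE_{i,\bi-N/2}+E_{i+N/2,\bi}\big),
\end{gather*}
which are the four matrices listed there.
Let $w$ be the map $E_{ij}\mapsto E_{\bj\bi}$.
Then $CD^wC^{-1}=D$ for diagonal $D$, and $CZ^\rho(z)^wC^{-1}=-q^{-1}Z^\rho(\tq^2z)^\tr$.
So the transformations $K\mapsto Z(\eta/u)^wK(u)Z(\eta u)$ of \cite{RV2} correspond, up to scalars, to Lemma \ref{L:equiv}(iii).
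The further transformation allowed there, which inverts $q$, is not needed.
\end{rmk}

In this subsection $A=\tK(u)$, $B=\tK(v)$, $d_{ij}=d_{ij}(u/v)$ and
\[
d'_{ij}=d_{ij}(\tfrac1{uv})=\om\,\frac{s_{ij}(1,uv)}{uv-1}.
\]
Two lemmas precede the proof.

\begin{lemma}\label{L:tcomp}
Equation \eqref{tRE} is equivalent to the following equations, for all $(i,j,k,l)$:
\begin{equation}\label{T}
d_{ji}A_{jk}B_{il}-d_{kl}A_{il}B_{jk}
=(d'_{il}A_{lk}+d'_{ik}d_{kl}A_{kl})B_{ji}-(d'_{jk}A_{ij}+d'_{ik}d_{ji}A_{ji})B_{kl}.
\end{equation}
For the quadruples $(i,i,j,j)$ and $(i,j,j,i)$ this says that $A_{ii}B_{jj}=A_{jj}B_{ii}$.
For $(i,j,i,j)$ and $(j,i,j,i)$ with $i<j$, it says that $\tK_{ij}$ and $\tK_{ji}$ are both zero, or both nonzero with ratio $\rho=\tK_{ji}/\tK_{ij}$ satisfying
\begin{equation}\label{rho}
(quv-q^{-1})\big(v\rho(u)-u\rho(v)\big)=(v-u)\big(\rho(u)\rho(v)-uv\big).
\end{equation}
The only constant solution of \eqref{rho} is $-q^{-1}$, and its solutions in $\C u$ are $\pm u$.
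\end{lemma}

\begin{proof}
By \eqref{PD} we may replace $R(\frac uv)$ by $I+\sum d_{ij}E_{ji}\ot E_{ij}$ and $R^{\tr_1}(\frac1{uv})$ by $R'=I+\sum d'_{ij}E_{ij}\ot E_{ij}$.
Then \eqref{T} follows from
\[
(A_1R'B_2)_{ij,kl}=A_{ik}B_{jl}+d'_{jk}A_{ij}B_{kl},\qquad
(B_2R'A_1)_{ij,kl}=A_{ik}B_{jl}+d'_{il}A_{lk}B_{ji}.
\]
The rest is substitution. In particular, for $(i,j,i,j)$ one gets
\[
(1+d'_{ii})(d_{ji}A_{ji}B_{ij}-d_{ij}A_{ij}B_{ji})=d'_{ij}A_{ji}B_{ji}-d'_{ji}A_{ij}B_{ij}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:had}
Let $\tK_{ij}(u)=c_{ij}\,s_{ij}(1,u)$, where $(c_{ij})$ is constant and symmetric.
Then \eqref{T} reads
\begin{equation}\label{quad}
(c_{jk}c_{il}-c_{ij}c_{kl})\,F_{ijkl}=0,
\end{equation}
where $F_{ijkl}$ does not depend on $(c_{ij})$.
We have $F_{iikl}\ne0$ for $k\ne l$, and $F_{iijj}=F_{ijji}=0$.
Also $F_{ijkl}=0$ if the four indices are distinct and $\{i,k\}$ does not cross $\{j,l\}$.
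\end{lemma}

\begin{proof}
Put $a_{ij}=s_{ij}(1,u)$ and $b_{ij}=s_{ij}(1,v)$.
The two sides of \eqref{T} have the form $c_{jk}c_{il}F$ and $c_{ij}c_{kl}G$, and we must show that $F=G$.
From \eqref{theta},
\[
d_{ji}a_{ji}=\frac{\om u}{v-u}\,b_{ji}+\big(s_{ji}(u,1)-a_{ij}\big),
\]
where the last bracket vanishes unless $i=j$.
Insert this and the same formula for $d_{kl}a_{kl}$ into $G$.
The terms in $b_{ji}b_{kl}$ cancel, leaving
\[
F=d_{ji}a_{jk}b_{il}-d_{kl}a_{il}b_{jk},\qquad
G=d'_{il}\,s_{kl}(u,1)\,b_{ji}-d'_{jk}\,s_{ji}(u,1)\,b_{kl}.
\]
Both vanish if $i=j=k=l$, so exclude this case.
Both are affine in each of $\theta_{ji},\theta_{il},\theta_{jk},\theta_{kl}$, regarded as independent variables.
It therefore suffices to prove $F=G$ after each of these that equals $q/(1+q)$ has been replaced, in any way, by $0$ or $1$.
Every $s$ is then a monomial, and with $n=\theta_{ji}+\theta_{il}-\theta_{jk}-\theta_{kl}$ we get
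\[
F=H\,\frac{v^n-u^n}{v-u},\qquad G=H\,\frac{(uv)^n-1}{uv-1},\qquad
H=\om\,u^{1-\theta_{ji}+\theta_{jk}}\,v^{\theta_{jk}+\theta_{kl}}.
\]
These agree for $n=0,\pm1$.
The value $n=2$ would require $j\ge i\ge l\ge k\ge j$, which we have excluded, and likewise for $n=-2$.
Hence $F=G$.

Lemma \ref{L:two} gives $F_{iikl}\ne0$ for $k\ne l$, and $F_{iijj}=F_{ijji}=0$ is immediate.
For distinct indices, $\theta_{ji}+\theta_{il}$ depends on $i$ only through whether $i$ lies between $j$ and $l$.
So $n=0$ when $\{i,k\}$ does not cross $\{j,l\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tK}]
($\Longleftarrow$)
Lemma \ref{L:had} applies to \eqref{S1}, \eqref{S2} and \eqref{S4}.
For \eqref{S1} all $c_{ij}$ equal $1$, so \eqref{quad} holds.
For the other two, suppose that $c_{jk}c_{il}\ne c_{ij}c_{kl}$.
Then either the quadruple has the form $(i,i,j,j)$ or $(i,j,j,i)$, or its indices are distinct and one of the pairings $\{j,k\},\{i,l\}$ and $\{i,j\},\{k,l\}$ consists of crossing chords.
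Only one of the three pairings of four points is crossing, so $F_{ijkl}=0$ in all these cases.

For \eqref{S3}, every term of \eqref{T} vanishes unless one of the same two pairings consists of chords.
If the two chords coincide, the last three sentences of Lemma \ref{L:tcomp} give \eqref{T}.
If $\{j,k\}$ and $\{i,l\}$ are different chords, \eqref{T} reduces to $d_{ji}=d_{kl}$, which is true.
If $\{i,j\}$ and $\{k,l\}$ are different chords, the left side is zero and all the $d'$ on the right are equal.
The right side then vanishes because $A_{ij}+d_{ji}A_{ji}=\chi A_{ji}$ and $A_{lk}+d_{kl}A_{kl}=\chi A_{kl}$, with $\chi=(qu-q^{-1}v)/(v-u)$.

($\Longrightarrow$)
Let $\tK$ be an invertible solution.
By Lemma \ref{L:tcomp} all its chords are double, and we may assume that its diagonal is constant.
Rotations preserve these properties.

\step{Step 1: Either $\tK$ is diagonal, or it has no zero entries, or its diagonal is zero and every index lies on exactly one chord.}

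For $1<k<l$, equation \eqref{T} for $(1,1,k,l)$ reads
\begin{equation}\label{T3}
\begin{aligned}
&(uv-1)\big(s_{11}(u,v)A_{1k}B_{1l}-uA_{1l}B_{1k}\big)\\
&\qquad=\tK_{11}\big((v-u)A_{lk}+\om uA_{kl}-(qv-q^{-1}u)B_{kl}\big).
\end{aligned}
\end{equation}
By Lemma \ref{L:two}, the left side vanishes if and only if $\tK_{1k}\tK_{1l}=0$.
The bracket on the right vanishes if and only if $\tK_{kl}=0$.
Indeed, if it vanishes then $v=q^{-2}u$ gives $\tK_{lk}=q\tK_{kl}$, whereas a constant ratio must be $-q^{-1}\ne q$.
Rotating any index into the first place, we obtain
\begin{equation}\label{rule}
\tK_{ik}\tK_{il}\ne0\iff\tK_{ii}\tK_{kl}\ne0\qquad(i,k,l\text{ distinct}).
\end{equation}

If the diagonal is zero, the chords are disjoint by \eqref{rule}, and they cover all indices by invertibility.
Suppose instead that there is a chord and that some diagonal entry is nonzero.
By \eqref{rule}, each $i$ with $\tK_{ii}\ne0$ is joined to all other ends of chords.
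In particular it is an end itself, and so is every index with zero diagonal entry, by invertibility.
Hence such an $i$ is joined to every other index.
Now \eqref{rule} shows that all pairs are chords, and then, since $N\ge3$, that all diagonal entries are nonzero.

A diagonal $\tK$ rescales to \eqref{S2}. Two cases remain.

\step{Step 2: If $\tK$ has no zero entries, it is equivalent to \eqref{S1}.}

For $i<l$, equation \eqref{T} for $(i,i,i,l)$ is
$\big((1+d_{ii})(1+d'_{ii})-1\big)B_{il}=d_{il}(1+d'_{ii})A_{il}+d'_{il}A_{li}$, that is,
\[
(qv^2-q^{-1})B_{il}=(quv-q^{-1})A_{il}+(v-u)\,u^{-1}A_{li}.
\]
The right side is affine in $v$, so
\[
\tK_{il}(u)=\frac{c^+_{il}}{1+qu}+\frac{c^-_{il}}{1-qu}\qquad(i<l)
\]
with constants $c^\pm_{il}$, not both zero.
If $c^-_{il}=0$, then setting $v=q^{-1}$ also gives $\tK_{li}=u\tK_{il}$.

Take the residue of \eqref{T3} at $v=\pm q^{-1}$ and then at $u=\mp q^{-1}$.
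The right side contributes nothing, and $uv\ne1$ at these points, so
\[
(1-q)\,c^\pm_{1k}c^\mp_{1l}=(1+q)\,c^\mp_{1k}c^\pm_{1l}\qquad(1<k<l).
\]
As $(1-q)^2\ne(1+q)^2$, we get $c^+_{1k}c^-_{1l}=0$ for all distinct $k,l>1$.
Since $N\ge3$, the off-diagonal entries of the first row all have the same unique pole in $\C^\times$.
By rotation, this is true of every row.
Replacing $u$ by $-u$ if necessary, let the pole of the first row be $-q^{-1}$.
Then $\tK_{l1}=u\tK_{1l}$, so it is the pole of every row, and all $c^-_{il}$ vanish.

Thus $(1+qu)\tK$ has the form in Lemma \ref{L:had}, which gives $c_{ii}c_{kl}=c_{ik}c_{il}$ for $k\ne l$.
Rescale so that $c_{1k}=1$ for all $k$.
Taking $i=1$ gives $c_{kl}=1$ for $k\ne l$, and then taking $i,k,l$ distinct gives $c_{ii}=1$.

\step{Step 3: If the diagonal is zero, $\tK$ is equivalent to \eqref{S3} or \eqref{S4}.}

Here $N$ is even and there are at least two chords.
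For different chords $\{j,k\}$ and $\{i,l\}$ the right side of \eqref{T} vanishes, so Lemma \ref{L:two} gives
\begin{equation}\label{tratio}
\tK_{jk}/\tK_{il}\in\C^\times u^{\theta_{ji}-\theta_{kl}}.
\end{equation}
Let $j<k$ and compare this with the same relation for $\tK_{kj}$.
We get $\tK_{kj}/\tK_{jk}\in\C^\times u^n$, where $n=(\theta_{ki}-\theta_{ji})+(\theta_{kl}-\theta_{jl})$ is the number of ends of $\{i,l\}$ between $j$ and $k$.
This number therefore does not depend on the chord $\{i,l\}$.
So each chord either crosses all the others or joins two neighbours on the circle.
The two kinds cannot occur together.
After a rotation if necessary, the chords are thus the pairs $\{2i-1,2i\}$, with $n=0$, or the pairs $\{i,i+N/2\}$, with $n=1$.

In both cases the nonzero entries above the diagonal are proportional, by \eqref{tratio}, and we may take them to be $1$.
If $n=0$, those below the diagonal equal $-q^{-1}$ by Lemma \ref{L:tcomp}, and $\tK$ is a multiple of \eqref{S3}.
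If $n=1$, they have the form $\tK_{i+N/2,i}=\epsilon_iu$ with $\epsilon_i=\pm1$.
For $i<k\le N/2$, equation \eqref{T} for $(i,i+N/2,k,k+N/2)$ reads
\[
\Big(\epsilon_ku+\frac{\om u}{v-u}\Big)\epsilon_iv=uv+\frac{\om v}{v-u}\,\epsilon_iu.
\]
Hence $\epsilon_i\epsilon_k=1$, and $\tK(u)$ or $\tK(-u)$ equals \eqref{S4}.
\end{proof}

\end{document}
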